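\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}

\title[Recovery of radiative potentials without positivity]{Recovery of radiative potentials without positivity in parabolic equations with dynamic boundary conditions}
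\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the determination of the bulk and boundary potentials in a parabolic equation with dynamic boundary conditions from one snapshot of the temperature and a local interior observation. Earlier results require a snapshot without zeros. We prove that the bulk potential and the initial temperature are determined for every nonzero square integrable initial temperature and every observation set of positive measure. The boundary potential is determined wherever it acts on the solution. The proof crosses nodal hypersurfaces of any order by a blow-up argument and a Carleman estimate with a singular weight. For an open dense set of initial temperatures, we also find the optimal stability exponent for the two potentials: it is $1$ if the snapshot has no zero, and $1/3$ otherwise.
\end{abstract}

\maketitle

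\section{Introduction and main results}

The subject of this paper is the recovery of bounded radiative potentials in a heat process with dynamic boundary conditions, when the temperature is allowed to vanish and to change sign.

Let $N\ge2$ and let $\Omega\subset\R^N$ be a bounded domain with $C^2$ boundary $\Gamma$ and outer unit normal $\nu$. For $t>0$, we consider
\begin{equation}\label{sys}
\begin{cases}
\partial_t y=\dv(A\nabla y)+B\cdot\nabla y+py &\text{in }\Omega,\\
\partial_t y_\Gamma=\dv_\Gamma(D\nabla_\Gamma y_\Gamma)-\partial_\nu^Ay+\langle b,\nabla_\Gamma y_\Gamma\rangle_\Gamma+qy_\Gamma &\text{on }\Gamma,\\
y_\Gamma=y_{|\Gamma},\qquad (y,y_\Gamma)|_{t=0}=Y_0,
\end{cases}
\end{equation}
where $\partial_\nu^Ay=A\nabla y\cdot\nu$ and $Y_0\in\LL^2:=L^2(\Omega)\times L^2(\Gamma)$. The assumptions on the coefficients are those of \cite{ACM}. All data are real and independent of time. The diffusion matrices $A$ on $\overline\Omega$ and $D$ on the tangent bundle of $\Gamma$ are symmetric, uniformly elliptic and of class $C^1$, while $B,b,p,q$ are only bounded and measurable.

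\smallskip
\noindent\textbf{Inverse potentials problem.}
Fix $T,R>0$ and $\theta\in(0,T]$, and put
\[
\mathcal P=\{(p,q)\in L^\infty(\Omega)\times L^\infty(\Gamma):\|p\|_\infty,\|q\|_\infty\le R\}.
\]
We wish to find $(p,q)\in\mathcal P$ and $Y_0$ from the solution at time $\theta$ and from the values of $y$ on a small part of $\Omega_T=(0,T)\times\Omega$. Throughout, $Y=(y,y_\Gamma)$ and $\wt Y=(\wt y,\wt y_\Gamma)$ are the solutions associated with $(p,q,Y_0)$ and $(\wt p,\wt q,\wt Y_0)$, both pairs of potentials belong to $\mathcal P$, and
\[
\vp:=\wt y(\theta,\cdot)
\]
is called the snapshot. It belongs to $C^1(\overline\Omega)$ by Lemma \ref{reg} below.

Our first result makes no assumption on the zeros of $\vp$.

\begin{theorem}\label{thm1}
Let $Y_0,\wt Y_0\in\LL^2$ with $\wt Y_0\ne0$. Assume that $y(\theta,\cdot)=\wt y(\theta,\cdot)$ in $\Omega$ and that one of the following conditions holds:
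\begin{enumerate}
\item[(i)] $y=\wt y$ on a subset of $\Omega_T$ of positive measure;
\item[(ii)] $p=\wt p$ on a subset of $\Omega$ of positive measure.
\end{enumerate}
Then $p=\wt p$ a.e.\ in $\Omega$, $Y_0=\wt Y_0$, and $q=\wt q$ a.e.\ on $\Gamma\setminus\Gamma_0$, where
\[
\Gamma_0=\{x\in\Gamma:\wt y(t,x)=0\text{ for all }t>0\}.
\]
The set $\Gamma_0$ is closed and nowhere dense in $\Gamma$. In particular, $q=\wt q$ on $\Gamma$ if $q-\wt q$ is continuous.
\end{theorem}

Changing $\wt q$ on $\Gamma_0$ does not change $\wt Y$. Hence the theorem describes exactly the triples that produce the same data. We do not know whether $\Gamma_0$ can have positive surface measure.

For stability, fix a nonempty open set $\omega\Subset\Omega$ and $0\le t_0<t_1\le T$ with $t_0<\theta$. The case $\theta\ge t_1$ is allowed. We set
\[
\cD_1=\|Y(\theta)-\wt Y(\theta)\|_{H^2(\Omega)\times H^2(\Gamma)},\qquad
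\cD_2=\|y-\wt y\|_{L^2((t_0,t_1)\times\omega)},
\]
and introduce the transversality condition
\begin{equation}\label{T}
|\vp|+|\nabla\vp|\ge r_0\ \text{ in }\overline\Omega,\qquad
|\vp|+|\nabla_\Gamma\vp|\ge r_0\ \text{ on }\Gamma.
\end{equation}

\begin{theorem}\label{thm2}
Let $M,r_0>0$. There is $C>0$, depending only on $\Omega$, $\omega$, $A$, $B$, $D$, $b$, $T$, $t_0$, $t_1$, $\theta$, $R$, $M$ and $r_0$, such that the following holds for all potentials in $\mathcal P$ and all $Y_0,\wt Y_0\in\LL^2$ with $\|\wt Y_0\|_{\LL^2}\le M$.
\begin{enumerate}
\item[(a)] If $|\vp|\ge r_0$ in $\overline\Omega$, then $\|(p-\wt p,q-\wt q)\|_{\LL^2}\le C(\cD_1+\cD_2)$.
\item[(b)] If \eqref{T} holds, then $\|(p-\wt p,q-\wt q)\|_{\LL^2}\le C(\cD_1^{1/3}+\cD_2)$.
\end{enumerate}
\end{theorem}

Condition \eqref{T} is generic, and the exponent $1/3$ cannot be improved.

\begin{proposition}\label{prop1}
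Fix $(\wt p,\wt q)\in\mathcal P$.
\begin{enumerate}
\item[(a)] The initial data $\wt Y_0$ for which \eqref{T} holds with some $r_0>0$ form an open dense subset of $\LL^2$.
\item[(b)] Let $\|\wt p\|_\infty<R$ and $\kappa\in(0,1]$, and fix $Y_0=\wt Y_0$ and $q=\wt q$. Suppose that $\|p-\wt p\|_{L^2(\Omega)}\le C(\cD_1+\cD_2)^\kappa$ whenever $\|p\|_\infty\le R$. If $\vp$ has a zero in $\overline\Omega$, then $\kappa<1$. If $\vp$ changes sign, then $\kappa\le1/3$.
\end{enumerate}
\end{proposition}

Note that under \eqref{T} a snapshot that has a zero changes sign.

Single measurement problems of this type are usually treated by the method of Bukhgeim and Klibanov \cite{BK}, which Imanuvilov and Yamamoto \cite{IY98} combined with global Carleman estimates to obtain Lipschitz stability. For system \eqref{sys}, Ait Ben Hassi, Chorfi and Maniar \cite{ACM} proved Lipschitz stability for $\theta=(t_0+t_1)/2$, with $\partial_t(y-\wt y)$ in place of $y-\wt y$ in $\cD_2$. They assumed both initial data to be bounded in $W^{2,\infty}$ and bounded below by a constant $r>0$. In that case $\vp\ge r\e^{-RT}$ by \cite[Lemma 1]{ACM}, and $\cD_2$ is controlled by their data. Thus Theorem \ref{thm2}(a) contains their main theorem. Later work on coupled systems and boundary observations can be found in \cite{ACM2,CM}.

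For static boundary conditions, Lipschitz stability with $\theta=t_1$ was obtained in \cite{IY22}. Cristofol and Kawano \cite{CK} recently studied the problem with a single snapshot and $p$ known on an open set, and they also used an observation in $L^2$. Both papers assume that the snapshot stays away from zero, because the method divides by it. Two results of Imanuvilov and Yamamoto allow zeros. In \cite{IY23}, uniqueness is proved on those components of the set where the spatial datum is nonzero that reach the observation region. In \cite{IY24}, finitely many simple zeros are crossed in dimension one. These two papers take the spatial datum at $t=0$, a case we do not treat. To our knowledge, Theorem \ref{thm1}, Theorem \ref{thm2}(b) and the optimality of $1/3$ are new, and no counterparts are known for static boundary conditions.

The main difficulty is that $\vp$ may vanish to a high order $m$ on a hypersurface that disconnects $\Omega$. The local model is the caloric polynomial equal to $x_N^m$ at time $\theta$. Division by $\vp$ then produces a nonlocal term of critical size. We first show by blow-up that, if $p-\wt p$ vanishes on one side, it vanishes to infinite order on the hypersurface. This rests on the fact that a certain Volterra operator is a contraction for every $m$. A singular Carleman weight then absorbs the critical term.

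Several tools are borrowed. The reduction to an elliptic inverse problem appears in \cite{IY23}, and the use of time analyticity under hypothesis (ii) appears in \cite{CK} for open sets. The analysis of zeros through homogeneous polynomials follows \cite{Bers,CF,Han}, and the density point argument is in the spirit of \cite{dFG}. Large negative powers of the distance to a hypersurface were used as Carleman weights in \cite{Maz}.

Section \ref{s2} collects the regularity properties of solutions. Theorem \ref{thm1} is proved in Section \ref{s3}, and Theorem \ref{thm2} and Proposition \ref{prop1} in Section \ref{s4}. The appendix recalls the approximation of solutions by polynomials.

\section{General framework}\label{s2}

\subsection{Notations}
For $2\le\mu<\infty$, let $\LL^\mu=L^\mu(\Omega)\times L^\mu(\Gamma)$ and
\[
\WW^{k,\mu}=\{(u,u_\Gamma)\in W^{k,\mu}(\Omega)\times W^{k,\mu}(\Gamma):u_\Gamma=u_{|\Gamma}\},\qquad \HH^k=\WW^{k,2}.
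\]
The norm of $\LL^2$ is written $\|\cdot\|$. Pairs are multiplied componentwise, a function on $\overline\Omega$ is identified with the pair of its restrictions, and $\nabla(u,u_\Gamma)=(\nabla u,\nabla_\Gamma u_\Gamma)$. We put
\[
a=p-\wt p,\qquad \ell=q-\wt q,\qquad F=(a,\ell),\qquad Z=(z,z_\Gamma)=Y-\wt Y.
\]
Points of $\R^{N+1}$ are written $X=(s,x)=(s,x',x_N)$, and derivatives of functions of $X$ are taken in all variables. The expression $\dv(A\nabla\cdot)+B\cdot\nabla$ always acts in $x$ only. Balls are denoted by $\cB_r$, and $Q_r(\xi)=(-r,r)\times\cB_r(\xi)$ for $\xi\in\R^N$.

\subsection{Regularity of the solution}
System \eqref{sys} reads $\partial_tY=\cA Y$, where $\cA=\cA_0+\operatorname{diag}(p,q)$. The operator $\cA_0$ has domain $\HH^2$ and generates an analytic semigroup on $\LL^2$ \cite{ACMO,ACM}. By bounded perturbation, there are an open sector $\mathbb S$ around $(0,\infty)$ and $\lambda_0>0$ such that, uniformly on $\mathcal P$, we have $\|\e^{t\cA}\|\le C\e^{C|t|}$ in $\mathbb S$ and $\mathcal R=(\lambda_0-\cA)^{-1}:\LL^2\to\HH^2$ is bounded. The difference of the two solutions satisfies
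\begin{equation}\label{Z}
\partial_tZ=\cA Z+F\wt Y.
\end{equation}

\begin{lemma}\label{reg}
Let $2\le\mu<\infty$. The map $t\mapsto Y(t)$ is holomorphic from $\mathbb S$ to $\WW^{2,\mu}$, and $\|Y(t)\|_{\WW^{2,\mu}}\le C\|Y_0\|$ on compact subsets of $\mathbb S$, uniformly on $\mathcal P$. The same holds with $C^{1,\gamma}(\overline\Omega)$, $0<\gamma<1$. For $t>0$, the operator $\e^{t\cA}:\LL^2\to\WW^{2,\mu}$ is injective and has dense range.
\end{lemma}

\begin{proof}
Let $U=(u,u_\Gamma)\in\mathcal R\LL^\mu$, and suppose that $U\in\WW^{2,\sigma}$ for some $\sigma\ge2$. Put $\sigma_1=\min(\mu,\sigma N/(N-1))$. By the Sobolev and trace theorems, all terms of order at most one in $(\lambda_0-\cA)U$, including $\partial_\nu^Au$, belong to $L^{\sigma_1}$. Elliptic regularity on $\Gamma$ gives $u_\Gamma\in W^{2,\sigma_1}(\Gamma)$. The Dirichlet problem then gives $u\in W^{2,\sigma_1}(\Omega)$ \cite[Section 9.6]{GT}. After finitely many steps we find that $\mathcal R:\LL^\mu\to\WW^{2,\mu}$ is an isomorphism, with uniform bounds.

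By the Sobolev embeddings, $\mathcal R^k:\LL^2\to\WW^{2,\mu}$ is bounded for large $k$. Its range is dense, because $\WW^{2,\mu}$ is dense in $\LL^\mu$. The first assertions follow from $Y(t)=\mathcal R^k(\lambda_0-\cA)^k\e^{t\cA}Y_0$.

If $Y(t)=0$, then $Y$ vanishes after $t$, so $Y_0=0$ by analyticity. In the same way, a vector orthogonal to $\e^{t\cA}\LL^2$ is orthogonal to every $Y_0$. Hence $\e^{t\cA}$ has dense range in $\LL^2$, and $\e^{t\cA}\mathcal R^k=\mathcal R^k\e^{t\cA}$ has dense range in $\WW^{2,\mu}$.
\end{proof}

\begin{lemma}\label{weak}
Let $(p_n,q_n)\in\mathcal P$ converge weakly-$*$ to $(p,q)$, and let $Y_{0,n}\rightharpoonup Y_0$ in $\LL^2$. Then $Y_n\to Y$ in $C^1([t,T];C(\overline\Omega))$ for every $t\in(0,T)$, and in $L^2(0,T;\LL^2)$.
\end{lemma}

\begin{proof}
The sequence is bounded in $C([0,T];\LL^2)$. By Lemma \ref{reg} and the Arzel\`a--Ascoli theorem, it is precompact in each space $C^1([t,T];C(\overline\Omega))$. Along a subsequence converging in all these spaces, we may pass to the weak limit in
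\[
Y_n(t)=\e^{t\cA_0}Y_{0,n}+\int_0^t\e^{(t-t')\cA_0}(p_n,q_n)Y_n(t')\dd t'.
\]
By Gronwall's lemma the limit is $Y$. The last assertion follows by dominated convergence.
\end{proof}

\subsection{Elliptic extension}
Let $L=\dv(A\nabla\cdot)+B\cdot\nabla+p$ and $\cL=\partial_s^2+L$. We define
\[
W(s,x)=\sum_{k\ge0}\frac{(-1)^ks^{2k}}{(2k)!}\,\partial_t^k\wt y(\theta,x),\qquad
\zeta(s,x)=\sum_{k\ge0}\frac{(-1)^ks^{2k}}{(2k)!}\,\partial_t^kz(\theta,x).
\]
By Cauchy's estimates, the $k$-th time derivatives are bounded by $C^{k+1}k!$ in $W^{2,\mu}(\Omega)$. Thus $W$ and $\zeta$ are even entire functions of $s$ with values in every $W^{2,\mu}(\Omega)$. Termwise differentiation gives
\begin{equation}\label{ell}
(\cL-a)W=0,\qquad \cL\zeta=-aW\quad\text{in }\R\times\Omega,\qquad W(0,\cdot)=\vp.
\end{equation}
We often use the interior $W^{2,\mu}$ estimate \cite[Theorem 9.11]{GT} and its consequence
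\begin{equation}\label{grad}
r\sup_{\cB_r}|\nabla u|\le C\big(\|u\|_{L^\infty(\cB_{2r})}+r^2\|\cL u\|_{L^\infty(\cB_{2r})}\big),\qquad r\le1,
\end{equation}
which also holds for cylinders and for $\cL-a$.

\begin{lemma}\label{order}
Let $\wt Y_0\ne0$. For each $\xi\in\Omega$ there are an integer $m(\xi)\ge0$ and a homogeneous polynomial $P$ of degree $m(\xi)$ such that
\[
W(s,\xi+x)=P(s,x)+O(|(s,x)|^{m(\xi)+1/2}).
\]
This polynomial is even in $s$, solves $\partial_s^2P+\dv(A(\xi)\nabla P)=0$, and satisfies $P(0,\cdot)\not\equiv0$. Moreover, $\vp\ne0$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, $\vp\not\equiv0$. A nonzero solution of an elliptic equation with Lipschitz leading coefficients and bounded lower order coefficients in a connected open set has no zero of infinite order \cite{AKS}. Hence Lemma \ref{poly}, applied to $W$ with $d=0,1,\dots$, eventually produces a nonzero polynomial $P$. It is even in $s$ because $W$ is. Its equation then determines it from $P(0,\cdot)$, so $P(0,\cdot)\not\equiv0$. Thus $\vp\ne0$ on a truncated open cone with vertex $\xi$, and $\{\vp=0\}$ has no density point.
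\end{proof}

\section{Uniqueness for radiative potentials and initial data}\label{s3}

In this section $\wt Y_0\ne0$ and $z(\theta,\cdot)=0$, so that $\zeta(0,\cdot)=0$. By \eqref{ell}, the function $v=\partial_s^2\zeta$ satisfies
\begin{equation}\label{v}
\cL v=-a\,\partial_s^2W,\qquad v(0,\cdot)=-a\vp.
\end{equation}
Consider the relatively closed set $\mathcal Z=\{x\in\Omega:\zeta(\cdot,x)\equiv0\}$. We have
\begin{equation}\label{same}
\mathcal Z=\{a=0\}\quad\text{up to a null set}.
\end{equation}
One inclusion follows from \eqref{v} and Lemma \ref{order}. For the other, the functions $z_k=\partial_t^kz(\theta,\cdot)$ satisfy $z_0=0$ and $z_{k+1}=Lz_k+a\,\partial_t^k\wt y(\theta,\cdot)$. Since $Lz_k=0$ a.e.\ on $\{z_k=0\}$, all $z_k$ vanish a.e.\ on $\{a=0\}$ by induction.

\subsection{Carleman estimates}
The first estimate is taken from \cite{NRT} and goes back to \cite{EV}.

\begin{lemma}\label{car1}
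Let $\cB\Subset\R\times\Omega$ be a ball with center $X_0=(0,x_0)$, and let $\sigma(X)^2=s^2+A(x_0)^{-1}(x-x_0)\cdot(x-x_0)$. There is a weight $w$, which is a strictly increasing Lipschitz function of $\sigma$ and is comparable to $\sigma$, such that
\[
\int\big(\tau w^{1-2\tau}|\nabla f|^2+\tau^3w^{-1-2\tau}f^2\big)\dd X
\le C\int w^{2-2\tau}|\partial_s^2f+\dv(A\nabla f)|^2\dd X
\]
for all large $\tau$ and all $f\in H^2$ with compact support in $\cB\setminus\{X_0\}$.
\end{lemma}

The second weight is singular on a hyperplane. For $x_N>0$, $K\ge1$ and $\tau\ge0$, set
\[
\psi=2\sqrt{x_N}+s^2+|x'|^2,\qquad \Psi=-K\log x_N-\tau\psi,
\]
\[
\Lambda=\frac K{x_N}+\frac\tau{\sqrt{x_N}},\qquad \Theta=-\partial_N\Lambda.
\]
We note that
\begin{equation}\label{LT}
\frac{\Lambda}{2x_N}\le\Theta\le\frac\Lambda{x_N}\le\frac{\Lambda^2}K,\qquad
\Theta\ge\frac K{x_N^2},\qquad |\nabla\Theta|\le\frac{2\Theta}{x_N}.
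\end{equation}

\begin{lemma}\label{car2}
There are $\eta\in(0,1)$ and $K_0,C\ge1$, depending only on $N$, with the following property. Let $\cB^+=\{|X|<r,\ x_N>0\}$ with $r\le\eta$, and let $G$ be a symmetric $C^1$ matrix field on $\cB^+$ with $|G-I|+x_N|\nabla G|\le\eta$. Then
\[
\int\Theta\big(\Lambda^2f^2+|\nabla f|^2\big)\e^{2\Psi}\dd X\le C\int|\dv(G\nabla f)|^2\e^{2\Psi}\dd X
\]
for all $K\ge K_0$, $\tau\ge0$ and $f\in H^2$ with compact support in $\cB^+$.
\end{lemma}

\begin{proof}
Let $e_N$ be the unit vector in the $x_N$ direction. In $\cB^+$ we have $\nabla\Psi=-\Lambda e_N+O(\eta\Lambda)$ and $\nabla^2\Psi=\Theta\,e_N\otimes e_N+O(\eta\Theta)$. Hence $V=-G\nabla\Psi$ and $Q=G\nabla\Psi\cdot\nabla\Psi$ satisfy
\begin{gather*}
V=\Lambda e_N+O(\eta\Lambda),\qquad \nabla V=-\Theta\,e_N\otimes e_N+O(\eta\Theta),\\
Q=(1+O(\eta))\Lambda^2,\qquad \dv(QV)=(-3+O(\eta))\Theta\Lambda^2.
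\end{gather*}
By density we may take $f$ smooth. With $g=\e^\Psi f$,
\[
\e^\Psi\dv(G\nabla f)=M_1g+M_2g+(\dv V+2\Theta)g,
\]
where $M_1g=\dv(G\nabla g)+Qg$ and $M_2g=2V\cdot\nabla g-2\Theta g$. Integration by parts, with summation over repeated indices, gives
\begin{align*}
\int2\dv(G\nabla g)\,V\cdot\nabla g
&=\int\big(\partial_k(V_kG_{ij})\partial_ig\,\partial_jg-2G_{ij}\partial_iV_k\,\partial_jg\,\partial_kg\big)\\
&=\int\Theta\big(2(\partial_Ng)^2-(1+O(\eta))|\nabla g|^2\big),\\
-\int2\dv(G\nabla g)\,\Theta g
&=\int\big((2+O(\eta))\Theta|\nabla g|^2+2g\,G\nabla g\cdot\nabla\Theta\big),\\
\int Qg\,M_2g
&=-\int\big(\dv(QV)+2\Theta Q\big)g^2=\int(1+O(\eta))\Theta\Lambda^2g^2.
\end{align*}
Since $|\nabla\Theta|\le2\Theta\Lambda/K$, we obtain for small $\eta$ and large $K$
\[
\int|M_1g+M_2g|^2\ge2\int M_1g\,M_2g\ge\int\Theta(\Lambda^2g^2+|\nabla g|^2).
\]
The remaining term is absorbed because $|\dv V+2\Theta|^2\le C\Theta\Lambda^2/K$. Finally, $\e^\Psi|\nabla f|\le|\nabla g|+C\Lambda|g|$.
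\end{proof}

\subsection{Continuation inside a nodal domain}

\begin{lemma}\label{inside}
Let $\Omega'$ be a connected open subset of $\{x\in\Omega:\vp(x)\ne0\}$. If $a=0$ on a subset of $\Omega'$ of positive measure, then $\Omega'\subset\mathcal Z$.
\end{lemma}

\begin{proof}
By \eqref{same}, $\mathcal Z$ has a density point $x_0\in\Omega'$. Let $\cB$ be the ball with center $X_0=(0,x_0)$ and radius $\frac12\operatorname{dist}(x_0,\partial\Omega')$. By \eqref{v},
\begin{equation}\label{nonloc}
|\cL v(s,x)|\le C|v(0,x)|\quad\text{in }\cB.
\end{equation}
Put $S(r)=\sup_{Q_r(x_0)}|v|$. By \eqref{grad}, $r|\nabla v|\le CS(4r)$ in $Q_{2r}(x_0)$. Every point of $\cB_r(x_0)$ is within distance $o(r)$ of $\mathcal Z$, and $v=0$ on $\R\times\mathcal Z$. Hence $S(r)\le o(1)S(4r)$ as $r\to0$, so $v$ and $\nabla v$ vanish to infinite order at $X_0$.

Choose $\sigma_0>0$ with $\{\sigma\le2\sigma_0\}\subset\cB$. Let $\chi$ be a smooth nonincreasing function of $\sigma$, equal to $1$ for $\sigma\le\sigma_0$ and to $0$ for $\sigma\ge2\sigma_0$. Because of the vanishing at $X_0$, Lemma \ref{car1} applies to $f=\chi v$. We have $\chi(s,x)|v(0,x)|\le|f(0,x)|$ and $w(s,x)\ge w(0,x)$. The contribution of the right-hand side of \eqref{nonloc} is therefore at most
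\begin{align*}
C\int(w^{2-2\tau}f^2)(0,x)\dd x&\le C\int|\partial_s(w^{2-2\tau}f^2)|\dd X\\
&\le C\int\big(\tau w^{-1-2\tau}f^2+w^{1-2\tau}|\nabla f|^2\big)\dd X.
\end{align*}
For large $\tau$ it is absorbed, as are the lower order terms of $\cL$. The terms containing derivatives of $\chi$ are supported in $\{\sigma\ge\sigma_0\}$. Letting $\tau\to\infty$, we get $v=0$ in $\{\sigma<\sigma_0\}$.

By \eqref{v} and \eqref{same}, $\mathcal Z$ contains the ball with center $x_0$ and radius $c\operatorname{dist}(x_0,\partial\Omega')$, where $c>0$ depends only on $A$. This holds at every density point of $\mathcal Z$ in $\Omega'$. Thus $\Omega'\cap\operatorname{int}\mathcal Z$ is nonempty, open and closed in $\Omega'$.
\end{proof}

\subsection{Continuation across a nodal hypersurface}
The results of this subsection are local, and we shall also apply them to a blow-up limit. We therefore list the properties that are used.

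We work near the origin and assume $A(0)=I$. The function $a=a(x)$ is bounded. The functions $W$ and $\zeta$ are even and smooth in $s$, with values in $W^{2,\mu}$ for all $\mu<\infty$. We are given an integer $m\ge1$ and a Lipschitz function $h$ with $h(0)=0$, and we put
\[
\delta(x)=x_N-h(x'),\qquad \rho=(s^2+\delta^2)^{1/2},\qquad \Sigma=\{\delta=0\}.
\]
We assume:
\begin{enumerate}
\item[(H1)] $\cL\zeta=-aW$ and $\zeta(0,\cdot)=0$, and both $a$ and $\zeta$ vanish where $\delta<0$;
\item[(H2)] the Lipschitz constant of $h$ on $\{|x'|<r\}$ tends to $0$ with $r$;
\item[(H3)] $|W-\operatorname{Re}(\delta+is)^m|\le o(1)\rho^m$ as $X\to0$, and $|\partial_s^jW|\le C\rho^{\max(m-j,0)}$ for $j=1,2$.
\end{enumerate}
Then \eqref{v} holds with $\vp=W(0,\cdot)$, and near the origin
\begin{equation}\label{adiv}
|a(x)|\le2\,\delta(x)^{-m}|v(0,x)|\quad\text{for a.e.\ $x$ with }\delta(x)>0.
\end{equation}

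\begin{lemma}\label{flatzero}
Assume \textup{(H1)--(H3)}. Suppose that, for each $n$, we have $a=O(|\delta|^n)$ in some neighborhood of $0$, which may depend on $n$. Then $a=0$ near $0$.
\end{lemma}

\begin{proof}
\emph{Step 1: decay of $v$.} Fix $n$. For $X_0\in\R\times\Sigma$ near the origin, $|\cL v|\le C|X-X_0|^n$ in a ball of fixed radius, and $v$ vanishes on an open cone with vertex $X_0$. We apply Lemma \ref{poly} with $d=0,\dots,n$. Each polynomial vanishes on the cone and is therefore zero. Hence $v=O(|\delta|^n)$ near the origin, and $\nabla v=O(|\delta|^{n-1})$ by \eqref{grad}.

\emph{Step 2: flattening.} By (H2), after modifying $h$ outside a small ball we may assume that it has a small Lipschitz constant $\eta_1$ on $\R^{N-1}$. Let $H(\cdot,x_N)$ be the mollification of $h$ at scale $x_N>0$. Then
\[
|H-h|\le C\eta_1x_N,\qquad |\nabla H|+x_N|\nabla^2H|\le C\eta_1.
\]
The standard map $(s,x',x_N)\mapsto(s,x',x_N+H(x',x_N))$ is a bi-Lipschitz diffeomorphism from $\{x_N>0\}$ onto $\{\delta>0\}$. In the new variables, $\delta$ is comparable to $x_N$. Up to the Jacobian factor, $\partial_s^2+\dv(A\nabla\cdot)$ becomes $\dv(G\nabla\cdot)$. Since $A(0)=I$, the matrix $G$ satisfies the hypotheses of Lemma \ref{car2} in a small half-ball, provided $\eta_1$ is small.

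We now write $\rho=(s^2+x_N^2)^{1/2}$. By \eqref{v}, \eqref{adiv} and (H3),
\[
|\dv(G\nabla v)|\le C\big(|v|+|\nabla v|+\rho^{m-2}x_N^{-m}|v(0,x)|\big).
\]
Set $u=\rho^{-m}v$. Since $|\nabla\rho^m|\le C\rho^m/x_N$ and $|\dv(G\nabla\rho^m)|\le C\rho^m/x_N^2$, we obtain
\begin{equation}\label{crit}
|\dv(G\nabla u)|\le C_1\big(x_N^{-2}|u|+x_N^{-1}|\nabla u|+\rho^{-2}|u(0,x)|\big).
\end{equation}

\emph{Step 3: absorption.} Let $K$ be large, depending only on $C_1$ and $N$. By Step 1, there is $\kappa>0$ such that $|u|+|\nabla u|=O(x_N^{K+3})$ in $\{\psi<3\kappa\}$ and this set lies in the half-ball. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\kappa]$ and to $0$ on $[2\kappa,\infty)$. A cutoff in $x_N$ shows that Lemma \ref{car2} applies to $f=\chi(\psi)u$. Denote its left-hand side, which is finite, by $\mathcal I$.

By \eqref{LT}, $x_N^{-4}\le K^{-3}\Theta\Lambda^2$ and $x_N^{-2}\le K^{-1}\Theta$. Apart from terms containing derivatives of $\chi$, the first two terms in \eqref{crit} thus contribute at most $CC_1^2K^{-1}\mathcal I$. For the third one we use
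\[
\chi(\psi(s,x))|u(0,x)|\le|f(0,x)|,\qquad \Psi(s,x)\le\Psi(0,x),\qquad \int_\R\rho^{-4}\dd s\le Cx_N^{-3}.
\]
Its contribution is at most $CC_1^2$ times
\[
\int x_N^{-3}(f^2\e^{2\Psi})(0,x)\dd x
\le C\int x_N^{-3}\big(|f||\nabla f|+\Lambda f^2\big)\e^{2\Psi}\dd X\le CK^{-2}\mathcal I,
\]
because $x_N^{-3}\le K^{-2}\Theta\Lambda$. All three contributions are absorbed by the choice of $K$, uniformly in $\tau$.

The terms containing derivatives of $\chi$ are bounded by $Cx_N^{-2}(|u|+|\nabla u|)$ and supported in $\{\kappa\le\psi\le2\kappa\}$. Therefore
\[
\e^{-\tau\kappa}\int_{\{\psi<\kappa/2\}}u^2\dd X\le\mathcal I\le C\e^{-2\tau\kappa}.
\]
Letting $\tau\to\infty$, we find $v=0$ near the origin. We conclude by \eqref{adiv}.
\end{proof}

Next we treat the model problem, with no decay assumption.

\begin{lemma}\label{model}
Let $P=\operatorname{Re}(x_N+is)^m$ and $a\in L^\infty(\cB_1(0))$. Let $\zeta$ be a bounded solution of $\Delta\zeta=-aP$ in $Q_1(0)$ that is even in $s$ and satisfies $\zeta(0,\cdot)=0$. If $a$ and $\zeta$ vanish for $x_N<0$, then $\zeta=0$.
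\end{lemma}

\begin{proof}
The function $\partial_s^{m+1}\zeta$ is harmonic and vanishes for $x_N<0$, so it is zero. With $k_0=\lfloor m/2\rfloor$, we can write
\[
\zeta=\sum_{k=0}^{k_0}\frac{(-1)^ks^{2k}}{(2k)!}z_k(x),\qquad
P=\sum_{k=0}^{k_0}\frac{(-1)^ks^{2k}}{(2k)!}R_k,\qquad R_k=\frac{m!\,x_N^{m-2k}}{(m-2k)!}.
\]
The functions $z_k$ belong to $W^{2,\mu}_{\mathrm{loc}}$ and satisfy
\begin{equation}\label{chain}
\Delta z_k=z_{k+1}-aR_k\quad(0\le k\le k_0),\qquad z_0=z_{k_0+1}=0.
\end{equation}
There is nothing to prove if $m=1$, so let $m\ge2$. The case $k=0$ gives $z_1=aR_0$. Hence $(z_1,\dots,z_{k_0})$ solves an elliptic system with analytic coefficients in $\{x_N>0\}$, and is analytic there. Mollification in $x'$ preserves all the hypotheses in a slightly smaller ball. It is therefore enough to show that the mollified functions vanish near $0$. So we assume that all $x'$-derivatives of $a$ and $z_k$ are bounded in $\{|x'|<1/4,\ 0<x_N<1/4\}$.

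In this set, we write $f=O_*(x_N^\sigma)$ if $f$ and each of its $x'$-derivatives are $O(x_N^\sigma)$. Let $J$ denote integration in $x_N$ from $0$, and let $\Delta'$ be the Laplacian in $x'$. We claim that, for $\sigma\ge0$,
\begin{equation}\label{boot}
a=O_*(x_N^\sigma)\quad\Longrightarrow\quad a=O_*(x_N^{\sigma+2}).
\end{equation}

The $z_k$ have zero Cauchy data on $x_N=0$, so $z_k=J^2(z_{k+1}-aR_k-\Delta'z_k)$. Each substitution of a bound for $z_k$ into the term $J^2\Delta'z_k$ gains two powers of $x_N$. Descending induction on $k$ thus gives $z_k=O_*(x_N^{\sigma+m+2-2k})$. Substituting these integral equations successively into $z_1=aR_0$, we find
\begin{equation}\label{volt}
\sum_{k=0}^{k_0}J^{2k}(aR_k)=-\sum_{k=1}^{k_0}J^{2k}\Delta'z_k=O_*(x_N^{\sigma+m+2}).
\end{equation}
Put $g=Ja$ and omit the variable $x'$. The binomial formula and an integration by parts yield
\[
\sum_{k=0}^{k_0}J^{2k+1}(aR_k)=\frac12\int_0^{x_N}\big(x_N^m+(2u-x_N)^m\big)a(u)\dd u=x_N^m(g-\mathcal Sg),
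\]
where
\[
\mathcal Sg(x_N)=m\int_0^1(2u-1)^{m-1}g(ux_N)\dd u.
\]
Hence $g-\mathcal Sg=O_*(x_N^{\sigma+3})$. For every $\gamma\ge1$,
\[
m\int_0^1|2u-1|^{m-1}u^\gamma\dd u\le m\int_0^1|2u-1|^{m-1}u\dd u=\frac12,
\]
so $|f|\le x_N^\gamma$ implies $|\mathcal Sf|\le\frac12x_N^\gamma$. Since $g=O_*(x_N)$, it follows that
\[
g=\sum_{j\ge0}\mathcal S^j(g-\mathcal Sg)=O_*(x_N^{\sigma+3}).
\]
Now $J(aR_k)=gR_k-J(g\,\partial_NR_k)$, so $J^{2k}(aR_k)=O_*(x_N^{\sigma+m+2})$ for $k\ge1$. By \eqref{volt}, the same bound holds for $aR_0=ax_N^m$. This proves \eqref{boot}.

Thus $a=O(x_N^n)$ for all $n$. Lemma \ref{flatzero}, with $\cL=\Delta$, $h=0$ and $W=P$, gives $a=0$ near $0$. By \eqref{chain}, all $z_k$ vanish near $0$.
\end{proof}

\begin{proposition}\label{cross}
Under \textup{(H1)--(H3)}, $a=0$ in a neighborhood of $0$.
\end{proposition}

\begin{proof}
For $\xi\in\Sigma$ and $r>0$ small, put
\[
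\beta(\xi,r)=r^{-m-2}\|\zeta\|_{L^\infty(Q_r(\xi))},\qquad
\cM(\xi,r)=\|a\|_{L^\infty(\cB_r(\xi))}+\beta(\xi,r).
\]

\emph{Step 1: blow-up.} We claim that for each $\ep\in(0,1/2)$ there is $r_\ep>0$ such that
\begin{equation}\label{decay}
\beta(\xi,r/2)+r^{-m}\|v\|_{L^\infty(Q_{r/2}(\xi))}\le\ep\,\cM(\xi,r)
\quad\text{if }\xi\in\Sigma\text{ and }|\xi|,r\le r_\ep.
\end{equation}
Otherwise the inequality fails along sequences $\xi_j\to0$ and $r_j\to0$, with $\cM_j=\cM(\xi_j,r_j)>0$. On $Q_1(0)$ define
\[
\zeta_j=\frac{\zeta(r_js,\xi_j+r_jx)}{r_j^{m+2}\cM_j},\qquad
a_j=\frac{a(\xi_j+r_jx)}{\cM_j},\qquad
W_j=\frac{W(r_js,\xi_j+r_jx)}{r_j^m}.
\]
Then $|\zeta_j|,|a_j|\le1$ and $\cL_j\zeta_j=-a_jW_j$. The coefficients of the rescaled operators $\cL_j$ do not depend on $s$ and converge uniformly to those of $\Delta$. By (H2), $\delta(\xi_j+r_jx)/r_j\to x_N$ uniformly. By (H3), $W_j\to\operatorname{Re}(x_N+is)^m$ uniformly, and $\partial_sW_j$ and $\partial_s^2W_j$ are bounded.

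The interior estimate, applied successively to $\zeta_j$, $\partial_s\zeta_j$ and $\partial_s^2\zeta_j$, bounds these functions in $W^{2,\mu}_{\mathrm{loc}}$. Along a subsequence they converge locally uniformly, and $a_j$ converges weakly-$*$. The limits satisfy the hypotheses of Lemma \ref{model}. Hence $\zeta_j$ and $\partial_s^2\zeta_j$ tend to $0$ uniformly on $Q_{1/2}(0)$, which is a contradiction.

\emph{Step 2: decay of $a$.} Decrease $r_\ep$ so that \eqref{adiv} holds and $h$ is $1$-Lipschitz in $\cB_{2r_\ep}(0)$. Let $\xi\in\Sigma$ and $|\xi|,r\le r_\ep/2$. Take $x\in\cB_{r/16}(\xi)$ with $\delta(x)>0$, and put $\bar\xi=(x',h(x'))$. Then $\delta(x)<r/8$ and $|\bar\xi-\xi|<r/8$. Thus $\cB_{r/2}(\bar\xi)\subset\cB_r(\xi)$ and $\cM(\bar\xi,r/2)\le2^{m+2}\cM(\xi,r)$. For $i\ge1$, \eqref{decay} gives
\[
\cM(\bar\xi,2^{-i-1}r)\le\cM(\xi,r)+\tfrac12\cM(\bar\xi,2^{-i}r).
\]
By induction, $\cM(\bar\xi,2^{-i}r)\le2^{m+2}\cM(\xi,r)$ for all $i\ge1$.

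Choose $i\ge1$ with $2^{-i-2}r\le\delta(x)<2^{-i-1}r$. By \eqref{adiv}, and by \eqref{decay} at $(\bar\xi,2^{-i}r)$, we have for almost every such $x$
\[
|a(x)|\le2\cdot4^m\ep\,\cM(\bar\xi,2^{-i}r)\le8^{m+1}\ep\,\cM(\xi,r).
\]
Also $\beta(\xi,r/16)\le8^{m+2}\beta(\xi,r/2)\le8^{m+2}\ep\,\cM(\xi,r)$. Therefore
\[
\cM(\xi,r/16)\le8^{m+3}\ep\,\cM(\xi,r).
\]
Given $n$, choose $\ep$ with $8^{m+3}\ep\le16^{-n}$ and iterate. We obtain $\cM(\xi,r)\le C_nr^n$, uniformly for $\xi\in\Sigma$ near $0$. Hence $a=O(|\delta|^n)$ near $0$, and Lemma \ref{flatzero} applies.
\end{proof}

\subsection{Proof of the uniqueness result}

\begin{proof}[Proof of Theorem \ref{thm1}]
Under (i), Fubini's theorem and analyticity in time give a set of positive measure in $\Omega$ on which $z(\cdot,x)\equiv0$. By \eqref{same}, $\mathcal Z$ has positive measure under either hypothesis. By Lemmas \ref{order} and \ref{inside}, $\mathcal U=\operatorname{int}\mathcal Z$ is nonempty.

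Suppose that $\mathcal U\ne\Omega$. Then $\Sigma=\Omega\cap\partial\mathcal U$ is nonempty, and $\vp=0$ on $\Sigma$ by Lemma \ref{inside}. Every open neighborhood of a point of $\Sigma$ meets $\mathcal U$. It also meets $\Omega\setminus\mathcal Z$, which is contained in $\Omega\setminus\overline{\mathcal U}$. So the removal of $\Sigma$ disconnects every such neighborhood. We shall find a point of $\Sigma$ at which (H1)--(H3) hold.

\emph{Step 1: secants of $\Sigma$.} Let $m=\min_{\xi\in\Sigma}m(\xi)\ge1$. After an affine change of the variable $x$, the minimum is attained at $0$ and $A(0)=I$. For $\xi\in\Sigma$ near $0$, Lemma \ref{poly} gives homogeneous polynomials $P_\xi$ of degree $m$, with $P_0\ne0$, such that
\begin{equation}\label{exp}
|W(s,\xi+x)-P_\xi(s,x)|\le C|(s,x)|^{m+1/2}
\end{equation}
uniformly in $\xi$. For two distinct such points $\xi,\bar\xi$, put $r=|\xi-\bar\xi|$ and $e=(\xi-\bar\xi)/r$. Comparing the two expansions at scale $r$, we get
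\[
\sup_{|(s,x)|\le1}|P_\xi(s,x)-P_{\bar\xi}(s,x+e)|\le Cr^{1/2}.
\]
The homogeneous parts of degrees $m$ and $m-1$ of this difference are $P_\xi-P_{\bar\xi}$ and $-e\cdot\nabla_xP_{\bar\xi}$. Hence, for any fixed norm on polynomials of degree at most $m$,
\begin{equation}\label{sec}
|P_\xi-P_0|\le C|\xi|^{1/2},\qquad
\operatorname{dist}(e,\mathcal V)\le C(|\xi|+|\bar\xi|)^{1/2},
\end{equation}
where $\mathcal V=\{e\in\R^N:e\cdot\nabla_xP_0\equiv0\}$. Since $P_0(0,\cdot)$ is not constant, $\mathcal V\ne\R^N$. After a rotation, $\mathcal V\subset\{x_N=0\}$.

\emph{Step 2: $\Sigma$ is a graph.} Consider a small cylinder $\{|x'|<r,\ |x_N|<r\}$. By \eqref{sec} and Lipschitz extension, the part of $\Sigma$ in it lies in the graph of a $\frac12$-Lipschitz function $h$ with $h(0)=0$. If one point of this graph did not belong to $\Sigma$, the complement of $\Sigma$ in the cylinder would be connected. So $\Sigma$ is the whole graph, and \eqref{sec} gives (H2).

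Letting $\xi\to0$ along the graph, with $\bar\xi=0$, we see that $\mathcal V=\{x_N=0\}$. Thus $P_0$ is a homogeneous harmonic polynomial in $(s,x_N)$ that is even in $s$. That is, $P_0=c\operatorname{Re}(x_N+is)^m$ with $c\ne0$.

One side of the graph lies in $\mathcal U$. After a reflection it is the lower one, which gives (H1). We divide $W$ and $\zeta$ by the constant in $P_0$. The first part of (H3) follows from \eqref{exp} with $\xi=(x',h(x'))$ and from \eqref{sec}. In particular $|W|\le C\rho^m$. We then apply \eqref{grad} to $W$ and $\partial_sW$ on balls of radius comparable to $\rho$. Since $\partial_s^2W$ is bounded, this gives the second part of (H3).

By Proposition \ref{cross} and \eqref{same}, $0\in\mathcal U$. This contradicts $0\in\Sigma$.

\emph{Step 3: conclusion.} We have shown that $\mathcal Z=\Omega$. Hence $a=0$, and all time derivatives of $z$ vanish at $\theta$. By analyticity $Z(t)=0$ for all $t>0$, so $Y_0=\wt Y_0$. Now \eqref{Z} gives $\ell\,\wt y_\Gamma(t)=0$ for all $t>0$, so $\ell=0$ a.e.\ on $\Gamma\setminus\Gamma_0$.

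The set $\Gamma_0$ is closed by Lemma \ref{reg}. If it contained a nonempty open subset $\gamma$ of $\Gamma$, the boundary equation would give $\partial_\nu^A\wt y=0$ on $\gamma$ for all $t>0$. Then $W$ would have zero Cauchy data on $\R\times\gamma$. Extension by zero and unique continuation would give $W=0$, which contradicts $\vp\not\equiv0$.
\end{proof}

\begin{remark}
The proof that $p=\wt p$ uses the boundary condition only through two facts: $\vp\not\equiv0$, and the solutions are analytic in $t>0$ with values in $W^{2,\mu}_{\mathrm{loc}}(\Omega)$. It therefore applies to homogeneous Dirichlet, Neumann and Robin conditions as well.
\end{remark}

Theorem \ref{thm1} also gives uniform stability for arbitrary nonzero snapshots, although without a rate.

\begin{corollary}\label{cor}
Let $E\subset\Omega_T$ have positive measure and let $M,r_0>0$. There is a function $\varpi$, with $\varpi(\ep)\to0$ as $\ep\to0$, such that
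\[
\|p-\wt p\|_{L^2(\Omega)}\le\varpi\big(\|y(\theta)-\wt y(\theta)\|_{H^2(\Omega)}+\|y-\wt y\|_{L^1(E)}\big)
\]
for all potentials in $\mathcal P$, provided that $\|Y_0\|,\|\wt Y_0\|\le M$ and $\|\vp\|_{L^2(\Omega)}\ge r_0$.
\end{corollary}

\begin{proof}
Take a sequence along which the argument of $\varpi$ tends to $0$. It suffices to show that $a_n\to0$ in $L^2(\Omega)$ along a subsequence. We may assume that the potentials converge weakly-$*$ and the initial data weakly. By Lemma \ref{weak} and Theorem \ref{thm1}, the two limit solutions coincide and are nonzero. Hence $a_n\vp_n=\partial_tz_n(\theta)-L_nz_n(\theta)\to0$ in $L^2(\Omega)$. The functions $\vp_n$ converge uniformly to a limit that is nonzero a.e., and $|a_n|\le2R$. So $a_n\to0$ in measure, and therefore in $L^2(\Omega)$.
\end{proof}

\section{Stability estimates for radiative potentials}\label{s4}

\subsection{Carleman and Hardy inequalities}
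The next lemma is the estimate of \cite[Lemma 2.4]{ACMO}, restated in \cite[Lemma 4]{ACM}, with the second parameter fixed and the potentials absorbed.

\begin{lemma}\label{car3}
Let $I=(t_-,t_+)$ with $0<t_-<t_+$. There is a positive function $\alpha_0\in C^2(\overline\Omega)$ such that, with $\alpha=\alpha_0(x)/((t-t_-)(t_+-t))$,
\[
\int_I\big(\tau^3\|\e^{-\tau\alpha}U\|^2+\tau\|\e^{-\tau\alpha}\nabla U\|^2\big)\dd t
\le C\int_I\|\e^{-\tau\alpha}(\partial_t-\cA)U\|^2\dd t+C_\tau\|u\|_{L^2(I\times\omega)}^2
\]
for all large $\tau$ and all $U=(u,u_\Gamma)\in H^1(I;\LL^2)\cap L^2(I;\HH^2)$. The constants are uniform on $\mathcal P$, and $C$ does not depend on $\tau$.
\end{lemma}

Division by the snapshot is replaced by the following inequality.

\begin{lemma}\label{hardy}
Assume \eqref{T} and $\|\wt Y_0\|\le M$. Let $\mathbf 1_\ep$ be the indicator function of $\{|\vp|<\ep\}$. There are $c,C>0$, with the same dependence as in Theorem \ref{thm2}, such that for $0<\ep\le c$ and $U\in\HH^1$,
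\[
\|\mathbf 1_\ep\|\le C\ep^{1/2},\qquad
\Big\|\frac U{|\vp|+\ep}\Big\|\le C\big(\|U\|_{\HH^1}+\ep^{-1}\|\mathbf 1_\ep U\|\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{reg}, $\vp$ is bounded in $C^{1,1/2}(\overline\Omega)$. Where $|\vp|\le r_0/2$, its gradient is bounded below. At such points of $\Gamma$, the gradient is also uniformly transversal to $\nu$. By the inverse function theorem, for some $c>0$ the set $\{|\vp|\le c\}$ is covered by a bounded number of uniformly bi-Lipschitz $C^1$ charts of the following kind. The first coordinate is $\vp$, and it ranges over an interval $(-c',c')$ with $c'>c$. The part of $\Omega$ in the chart is a box, and the part of $\Gamma$, if any, is a face parallel to the first axis.

The first estimate follows at once. By Fubini's theorem, in $\Omega$ and on $\Gamma$, the second one reduces to
\[
\int_{-c'}^{c'}\frac{g(u)^2}{(|u|+\ep)^2}\dd u\le C\int_{-c'}^{c'}g'(u)^2\dd u+\frac C{\ep^2}\int_{-\ep}^\ep g(u)^2\dd u.
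\]
To prove this, apply Hardy's inequality to $g-g(0)$. Then use $\int(|u|+\ep)^{-2}\dd u\le2/\ep$ and $g(0)^2\le\ep^{-1}\int_{-\ep}^\ep g^2+2\ep\int_{-\ep}^\ep g'^2$.
\end{proof}

\subsection{Proof of the stability estimates}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\cN=\|F\|+\cD_2$. By Lemma \ref{reg}, $\wt y$ and each of its time derivatives are bounded on $\overline\Omega$, uniformly for $t$ in compact subsets of $\mathbb S$.

\emph{Step 1: a linear bound for $Z$.} Choose $t_0<t_-<t_+<\min(t_1,\theta)$. We apply Lemma \ref{car3} to \eqref{Z} on $(t_-,t_+)$ with a fixed $\tau$. It gives a time in the middle half of this interval at which $\|Z\|\le C\cN$. By Duhamel's formula, $\|Z(t_+)\|\le C\cN$. The same formula along complex segments issuing from $t_+$ gives
\begin{equation}\label{lin}
\|Z(t)\|\le C\cN\quad\text{for }t\in t_++\mathbb S,\ |t|<2T.
\end{equation}

\emph{Step 2: moving the observation.} Let $I$ be the open interval with center $\theta$ and length $\theta-t_+$. Let $I_1\subset(t_+,t_1)$ be a compact interval of positive length. The function $f(t)=z(t)_{|\omega}$ is holomorphic with values in $L^2(\omega)$. By \eqref{lin} and Cauchy's estimates,
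\[
\sup_{I_1}\|f\|_{L^2(\omega)}^2\le C\|f\|_{L^2(I_1;L^2(\omega))}\|f\|_{H^1(I_1;L^2(\omega))}\le C\cD_2\cN.
\]
We apply the two-constants theorem to the subharmonic function $\log\|f\|_{L^2(\omega)}$ in the domain of \eqref{lin} slit along $I_1$. Using Cauchy's estimates again, we find $\kappa\in(0,1)$ such that
\begin{equation}\label{move}
\|\partial_tz\|_{L^2(I\times\omega)}+\|\partial_t^2z\|_{L^2(I\times\omega)}\le C\cN^{1-\kappa}\cD_2^\kappa.
\end{equation}

\emph{Step 3: an $\HH^1$ estimate at time $\theta$.} Let $\alpha$ be the weight of Lemma \ref{car3} for $I$. Put $\phi_\tau=\e^{-\tau\alpha(\theta,\cdot)}\le1$ and
\[
E_j(t)=\tau^2\|\e^{-\tau\alpha}\partial_t^jZ\|^2+\|\e^{-\tau\alpha}\nabla\partial_t^jZ\|^2,\qquad j=1,2.
\]
We have $(\partial_t-\cA)\partial_t^jZ=F\partial_t^j\wt Y$ and $\alpha(t,x)\ge\alpha(\theta,x)+c(t-\theta)^2$. Lemma \ref{car3} and \eqref{move} therefore give
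\[
\tau\int_I(E_1+E_2)\dd t\le C\tau^{-1/2}\|\phi_\tau F\|^2+C_\tau\big(\cN^{1-\kappa}\cD_2^\kappa\big)^2.
\]
On the middle half of $I$, $|E_1'|\le C(\tau E_1+E_2)$. Hence $E_1(\theta)\le C\tau\int_I(E_1+E_2)\dd t$. The function $U=\phi_\tau\partial_tZ(\theta)$ satisfies $\|U\|_{\HH^1}^2\le CE_1(\theta)$, so
\begin{equation}\label{H1}
\|U\|_{\HH^1}\le C\tau^{-1/4}\|\phi_\tau F\|+C_\tau\cN^{1-\kappa}\cD_2^\kappa.
\end{equation}

\emph{Step 4: recovery of $F$.} By \eqref{Z}, $\|U-\phi_\tau F\vp\|\le C\cD_1$. In case (a), this gives
\begin{equation}\label{div}
\|\phi_\tau F\|\le C\|U\|_{\HH^1}+C\cD_1^\gamma
\end{equation}
with $\gamma=1$ and $C$ independent of $\tau$.

In case (b), let $0<\ep\le c$. Since $F$ is bounded by $2R$, Lemma \ref{hardy} gives $\|\mathbf 1_\ep F\|\le C\ep^{1/2}$ and $\|\mathbf 1_\ep U\|\le C(\ep^{3/2}+\cD_1)$. Dividing by $\vp$ only where $|\vp|\ge\ep$, we obtain
\[
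\|\phi_\tau F\|\le C\ep^{1/2}+2\Big\|\frac U{|\vp|+\ep}\Big\|+\frac{C\cD_1}\ep
\le C\|U\|_{\HH^1}+C\Big(\ep^{1/2}+\frac{\cD_1}\ep\Big).
\]
If $\cD_1>c^{3/2}$, assertion (b) holds because $\|F\|\le C$. Otherwise we take $\ep=\cD_1^{2/3}$, or let $\ep\to0$ if $\cD_1=0$. This gives \eqref{div} with $\gamma=1/3$.

We insert \eqref{H1} into \eqref{div} and fix $\tau$ so large that the term containing $\|\phi_\tau F\|$ is absorbed. Since $\phi_\tau$ is then bounded below,
\[
\|F\|\le C\cD_1^\gamma+C(\|F\|+\cD_2)^{1-\kappa}\cD_2^\kappa\le C\cD_1^\gamma+\tfrac12\|F\|+C\cD_2,
\]
by Young's inequality. This proves both assertions.
\end{proof}

\subsection{Genericity and optimality}

\begin{proof}[Proof of Proposition \ref{prop1}]
(a) Openness follows from the continuity of $\wt Y_0\mapsto\vp\in C^1(\overline\Omega)$. By the density in Lemma \ref{reg}, there are snapshots $\vp_0,\dots,\vp_N$ arbitrarily close in $C^1(\overline\Omega)$ to $1,x_1,\dots,x_N$. We choose them so that the matrix $\mathcal J(x)$ with columns $(\vp_j,\nabla\vp_j)(x)$ is invertible on $\overline\Omega$.

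Let $c\in\R^{N+1}$, and suppose that $\vp+\sum c_j\vp_j$ violates \eqref{T} for every $r_0>0$. Then one of the following holds:
\begin{align*}
c&=-\mathcal J(x)^{-1}(\vp,\nabla\vp)(x)&&\text{for some }x\in\overline\Omega,\\
c&=\mathcal J(x)^{-1}\big((0,\lambda\nu(x))-(\vp,\nabla\vp)(x)\big)&&\text{for some }(x,\lambda)\in\Gamma\times\R.
\end{align*}
These maps are defined on sets of dimension $N$ and are locally H\"older continuous with every exponent $\gamma<1$. For $\gamma$ close to $1$, their images have Hausdorff dimension at most $N/\gamma<N+1$. Thus almost every $c$ gives a snapshot satisfying \eqref{T} for some $r_0>0$, which proves density.

(b) Let $S\subset\Omega$ be measurable, and take $p_n=\wt p+a_n$ with
\[
a_n=(R-\|\wt p\|_\infty)\,\mathbf 1_S\sin(nx_1).
\]
Then $a_n\to0$ weakly-$*$, and $\|a_n\|_{L^2(\Omega)}^2\to(R-\|\wt p\|_\infty)^2|S|/2$. By Lemma \ref{weak}, $\cD_2$, $\|Z_n(\theta)\|$ and $\|\partial_tZ_n(\theta)\|$ tend to $0$. Equation \eqref{Z} and the bound for $\mathcal R$ give $\limsup\cD_1\le C\|\vp\|_{L^2(S)}$. The assumed estimate thus implies
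\begin{equation}\label{nec}
|S|^{1/2}\le C\|\vp\|_{L^2(S)}^\kappa,
\end{equation}
with $C$ independent of $S$.

If $\vp$ has a zero in $\overline\Omega$, the set $S_\ep=\{x\in\Omega:|\vp(x)|<\ep\}$ has positive measure for every $\ep>0$. Then \eqref{nec} gives $|S_\ep|^{(1-\kappa)/2}\le C\ep^\kappa$, which excludes $\kappa=1$.

If $\vp$ changes sign, then for small $\ep$ the truncation $\max(-\ep,\min(\vp,\ep))$ equals $\ep$ on one fixed ball and $-\ep$ on another. Poincar\'e's inequality in $W^{1,1}(\Omega)$ gives $c\ep\le\int_{S_\ep}|\nabla\vp|\le C|S_\ep|$. Hence $\ep^{(1-\kappa)/2}\le C\ep^\kappa$ for all small $\ep$, that is, $\kappa\le1/3$.
\end{proof}

\begin{remark}
No positive exponent works for all nonzero initial data. If the coefficients are smooth in $\Omega$, the snapshots form an infinite-dimensional space of functions that are smooth in $\Omega$. So for each $m$ some nonzero snapshot vanishes to order at least $m$ at a given point. Taking small balls around this point in \eqref{nec}, we find $\kappa\le N/(N+2m)$.
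\end{remark}

\begin{remark}
Theorem \ref{thm2} fails if $\theta\le t_0$. Take $p_n$ as above with $S=\Omega$. By Lemma \ref{reg}, we can choose $Y_{0,n}$ so that $Y_n(\theta)\to\wt Y(\theta)$ in $\HH^2$. Lemma \ref{weak}, started at time $\theta$, then gives $\cD_2\to0$, although $\|a_n\|_{L^2(\Omega)}$ does not tend to $0$.
\end{remark}

\appendix
\section{Approximation by homogeneous polynomials}

The following fact is classical \cite{Bers,CF,Han}. We recall the argument because we need the uniformity of the constant. It applies to $\cL-a$ as well as to $\cL$.

\begin{lemma}\label{poly}
Let $d\ge0$ be an integer, and let $\cB\subset\R\times\Omega$ be a ball with center $X_0=(s_0,x_0)$ and radius $\varrho\le1$. Let $u\in W^{2,\mu}(\cB)$ for all $\mu<\infty$. Assume that
\[
|u|\le1,\qquad |\cL u|\le|X-X_0|^d,\qquad u=O(|X-X_0|^{d-1/2}).
\]
Then there is a homogeneous polynomial $P$ of degree $d$, possibly zero, such that $\partial_s^2P+\dv(A(x_0)\nabla P)=0$ and
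\[
|P(X)|\le C|X|^d,\qquad |u(X)-P(X-X_0)|\le C|X-X_0|^{d+1/2}\quad\text{in }\cB.
\]
The constant depends only on $d$, $N$, $\varrho$ and the bounds for the coefficients. It does not depend on the constant implied in the third hypothesis.
\end{lemma}

\begin{proof}
We may assume that $X_0=0$ and $A(0)=I$, and it suffices to argue in a smaller fixed ball. For $d=0,1$, use the interior $C^{1,1/2}$ estimate.

Let $d\ge2$ and apply the lemma with $d-1$. The resulting polynomial is zero by the third hypothesis. Hence $|u|\le C|X|^{d-1/2}$ with a controlled constant. Fix $\mu>N+1$. The scaled interior estimates and $|A(x)-I|\le C|x|$ show that $f=\Delta u$ satisfies
\[
\Big(\frac1{|\cB_r|}\int_{\cB_r}|f|^\mu\Big)^{1/\mu}\le Cr^{d-3/2}.
\]
Let $\mathcal G$ be the fundamental solution of $\Delta$ in $\R^{N+1}$. Let $\mathcal G_k(X,X')$ be the term of degree $k$ in the Taylor expansion of $\mathcal G(X-X')$ at $X=0$. It is harmonic in $X$ and bounded by $C|X|^k|X'|^{1-N-k}$. Integrating over the smaller ball, put
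\[
u_1(X)=\int\Big(\mathcal G(X-X')-\sum_{k=0}^d\mathcal G_k(X,X')\Big)f(X')\dd X'.
\]
For $|X'|\le2|X|$ we estimate each term separately, using H\"older's inequality for the first one. For $|X'|>2|X|$ the kernel is bounded by $C|X|^{d+1}|X'|^{-N-d}$. Summation over dyadic annuli gives $|u_1|\le C|X|^{d+1/2}$. The function $u-u_1$ is harmonic, bounded, and $O(|X|^{d-1/2})$. Its Taylor polynomial of degree $d$ is the required $P$.
\end{proof}

\end{document}
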